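\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage{fullpage}
\usepackage{hyperref}

\titleformat{\section}[hang]{\normalfont\bfseries}{\thesection.}{.5em}{}[]
\titlespacing{\section}{\parindent}{3ex plus .1ex minus .2ex}{1em}
\titleformat{\subsection}[runin]{\normalfont\itshape}{\thesubsection.}{.5em}{}[.]
\titlespacing{\subsection}{\parindent}{3ex plus .1ex minus .2ex}{1em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\textsf{\upshape E}}
\newcommand{\prob}{\textsf{\upshape Pr}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unit}{1\!\!1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
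\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gn}{\mathcal{G}_{n,3}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\covol}{covol}

\title{The exact Sudoku number of random 3-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \textit{Sudoku number} $s(G)$ is the least number of vertices of $G$ that must be precoloured to leave exactly one proper $\chi(G)$-colouring. Dippel, Eide, Pra\l{}at and Willhalm proved that the random $3$-regular graph has $s(\Gn)\le(1+o(1))\frac n3$ asymptotically almost surely, and conjectured that the right constant is $\frac14$. We prove the conjecture in its exact form: asymptotically almost surely $s(\Gn)=\lceil\frac{n+2}{4}\rceil$, matching the deterministic lower bound for cubic graphs. We also find the number of optimal precolourings up to a polynomial factor. The proof uses small subgraph conditioning. We control the second moment by an inequality for a trilinear form in a suitably chosen Euclidean norm, and we handle the global requirement that the deductions are not circular by a determinant formula.
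\end{abstract}

\section{Introduction}

\subsection{Background}

Call a partial colouring of a graph $G$ a \emph{puzzle} if it is the restriction of exactly one proper $\chi(G)$-colouring of $G$. The coloured vertices of a puzzle form a \emph{Sudoku set}, and the \emph{Sudoku number} $s(G)$ is the minimum size of such a set. The name comes from~\cite{lau}. The parameter was studied much earlier in the language of \emph{defining sets}~\cite{mm,mnz}; see~\cite{cambie,cooper} for related work.

Mahmoodian and Mendelsohn~\cite{mm} proved that every cubic graph $G$ on $n$ vertices with $\chi(G)=3$ satisfies
\begin{equation}\label{eq:lower}
 s(G)\ge\left\lceil\frac{n+2}{4}\right\rceil .
\end{equation}
The study of the random cubic graph $\Gn$ was begun by Dippel, Eide, Pra\l{}at and Willhalm~\cite{depw}. By analysing an algorithm that colours along a Hamilton cycle, they showed that $s(\Gn)\le(1+o(1))n/3$ asymptotically almost surely (a.a.s.). To our knowledge this is the best upper bound proved so far. They conjectured~\cite[Conjecture~1.2]{depw} that a.a.s.\ $s(\Gn)=(1+o(1))n/4$. More recently, Fajas Descamps, Koller, Sergo, Duranthon and Zdeborov\'a~\cite{physics} used the non-rigorous cavity method to study the number of puzzles on random regular graphs and the depth of the deductions that solve them.

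Our main result proves the conjecture, with no error term.

\begin{theorem}\label{thm:main}
A.a.s., $s(\Gn)=\left\lceil\frac{n+2}{4}\right\rceil$.
\end{theorem}

In fact there are exponentially many optimal puzzles.

\begin{theorem}\label{thm:count}
A.a.s., the number of puzzles on $\Gn$ with $\lceil\frac{n+2}{4}\rceil$ coloured vertices lies between $n^{-2}(32/9)^{n/4}$ and $n^{3}(32/9)^{n/4}$.
\end{theorem}

The following result explains both~\eqref{eq:lower} and the structure that we look for.

\begin{theorem}[{\cite[Lemma 1]{mm}}]\label{thm:strong}
Let $G$ be cubic with $\chi(G)=3$, and consider a puzzle on $G$ with Sudoku set $S$. The vertices outside $S$ can be ordered so that, in the solution, each has two differently coloured neighbours among $S$ and its predecessors.
\end{theorem}

The last vertex in this order has three earlier neighbours, so $3n/2\ge2(n-|S|)+1$, which is~\eqref{eq:lower}. As noted in~\cite{depw}, it also follows that $G-S$ is a forest. Bau, Wormald and Zhou~\cite{bwz} showed that a.a.s.\ $\Gn$ can be turned into a forest by deleting $\lceil(n+2)/4\rceil$ vertices and no fewer. Theorem~\ref{thm:main} says that the colouring constraints a.a.s.\ cost no further vertex.

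We count optimal puzzles by the small subgraph conditioning method of Robinson and Wormald~\cite{rw}. This method has been applied to colourings~\cite{kpw}, orientations~\cite{pw} and spanning trees~\cite{gkw} of random regular graphs, and a puzzle combines features of all three. Our treatment of the second moment is related to that of Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{gsv}, who used the multiplicativity of matrix norms under tensor products. Our choice of norm is a gauge transformation in the spirit of Chertkov and Chernyak~\cite{cc}. No step of the proof relies on a computer.

\subsection{On the pairing model}

Throughout, $n\to\infty$ through the even integers, and $\Gn$ is uniform among the simple cubic graphs on $[n]$. It is well known that $\chi(\Gn)=3$ a.a.s. We work in the model of Bollob\'as~\cite{bollobas}; see also~\cite{wormald}. Each vertex has three \emph{points}, and $\cP$ is chosen uniformly from the $(3n-1)!!$ partitions of the points into pairs. The pairs are the edges of a cubic multigraph. Let $X_i$ count its cycles of length $i$. The $X_i$ converge jointly to independent Poisson variables with means
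\[
 \lambda_i=\frac{2^i}{2i}.
\]
Conditioned on $X_1=X_2=0$, the multigraph is distributed as $\Gn$.

\subsection{Tools}

We quote three standard results. Write $(X)_j$ for the falling factorial.

\begin{proposition}[Small subgraph conditioning, {\cite[Theorem 1]{janson}, \cite[Theorem 4.1]{wormald}}]\label{prop:ssc}
Let $Y\ge0$ be a function of $\cP$ with $\E Y>0$, and let $\delta_i\ge-1$ be constants. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E[Y\prod_{i\le h}(X_i)_{j_i}]/\E Y\to\prod_{i\le h}(\lambda_i(1+\delta_i))^{j_i}$ for all fixed $h$ and $j_1,\dots,j_h\ge0$;
\item $\sum_i\lambda_i\delta_i^2<\infty$ and $\E Y^2/(\E Y)^2\le\exp(\sum_i\lambda_i\delta_i^2)+o(1)$.
\end{enumerate}
Then $(Y/\E Y,X_1,X_2,\dots)$ converges in distribution to some $(W,X_1^\infty,X_2^\infty,\dots)$. Moreover, $W>0$ almost surely on the event that $X_i^\infty=0$ for every $i$ with $\delta_i=-1$.
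\end{proposition}

\begin{proposition}[Local limit theorem, {\cite[Theorem 22.1]{br}}]\label{prop:llt}
Let $S_n$ be a sum of $n$ independent copies of a random vector with finite support in $\R^p$, mean $\mu$ and nonsingular covariance. Let $\cL$ be the group generated by the differences of its values, and suppose that $\cL$ is a lattice. Let $\varphi$ be the centred Gaussian density with the same covariance. Uniformly over $z$ in the coset of $\cL$ that contains $S_n$,
\[
 \prob(S_n=z)=\covol(\cL)\,n^{-p/2}\left(\varphi\Big(\frac{z-n\mu}{\sqrt n}\Big)+o(1)\right).
\]
\end{proposition}

\begin{proposition}[Banach~\cite{banach}]\label{prop:banach}
If $T$ is a symmetric trilinear form on a finite-dimensional real inner product space, then the maximum of $|T(f,g,h)|$ over unit vectors $f,g,h$ is attained with $f=g=h$.
\end{proposition}

\subsection{A word on notation}

The letters $\vep$ and $C$ denote positive absolute constants that may change from line to line. We write $\one$ for the all-ones vector and $|\cdot|$ for the standard Euclidean norm, and we set $0^0=1$.

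\section{Puzzles as labellings}\label{sec:labellings}

\subsection{Types and patterns}

Let $r\in\{1,2\}$ be such that $4$ divides $n+2r$, and put
\[
 s_0=\frac{n+2r}{4}=\left\lceil\frac{n+2}{4}\right\rceil .
\]
We direct each edge in the direction in which information travels, and record on it the colour of its initial vertex. Accordingly, the set of \emph{types} is $\cT=\{a^+,a^-:a\in\{1,2,3\}\}$. A point of type $a^+$ is a \emph{tail} and a point of type $a^-$ is a \emph{head}. The \emph{reverse} $\bar t$ of a type $t$ has the same colour and the opposite sign. A \emph{pattern} lists the types of the three points of a vertex. We use three kinds of pattern:
\begin{itemize}
\item a \emph{clue} of colour $a$ has the pattern $(a^+,a^+,a^+)$;
\item a \emph{relay} of colour $a$ has the types $a^+,b^-,c^-$ in some order, where $\{a,b,c\}=\{1,2,3\}$;
\item a \emph{root} has the pattern $(1^-,1^-,2^-)$, and its colour is $3$.
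\end{itemize}
Let $\cV\subset\cT^3$ consist of the $3$ clue patterns and the $18$ relay patterns. A \emph{labelling} makes the vertices $1,\dots,r$ roots and gives every other vertex a pattern from $\cV$. It \emph{fits} $\cP$ if every pair consists of a point of some type $t$ and a point of type $\bar t$. In this case we direct each pair from its tail to its head, and call the labelling \emph{acyclic} if there is no directed cycle, loops included.

Let $Z$ be the number of labellings that fit $\cP$, and let $Y$ be the number of these that are acyclic. In a labelling with $s$ clues,
\begin{equation}\label{eq:signs}
 \#\text{tails}-\#\text{heads}=3s-(n-r-s)-3r=4(s-s_0).
\end{equation}
So a labelling that fits has exactly $s_0$ clues.

\subsection{Correctness of the encoding}

\begin{lemma}\label{lem:correct}
If $\cP$ gives a simple graph $G$ with $\chi(G)=3$, then $G$ has at least $Y$ puzzles with $s_0$ coloured vertices.
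\end{lemma}

\begin{proof}
Take an acyclic labelling. The tails at a vertex carry its colour and the heads do not, so the colours of the vertices form a proper colouring. Every vertex other than a clue has in-neighbours of two different colours. By induction along a topological order, any proper $3$-colouring that agrees with ours on the clues agrees with it everywhere. Thus the coloured clues form a puzzle.

The puzzle determines the labelling. Indeed, it determines the colouring, and all edges at clues point away from them. Deleting the clues leaves a forest with one root in each component and with all edges directed towards the roots.
\end{proof}

\subsection{The transition matrices}

Let $\nu$ be the distribution on $\cV$ that gives mass $\frac1{12}$ to each clue pattern and $\frac1{24}$ to each relay pattern. It is invariant under permuting the three positions. If $\omega=(\omega_1,\omega_2,\omega_3)$ has law $\nu$, then $\omega_1$ is uniform on $\cT$. Given that $\omega_1=a^+$, the pattern is a clue with probability $\frac12$.

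Put $M(t,t')=\nu(\omega_2=t'\mid\omega_1=t)$. Let $R$ be the reversal operator, $(Rf)(t)=f(\bar t)$, and let $B=MR$, so that $B(t,t')=M(t,\bar t')$. Let $J$ be the $3\times3$ matrix with $0$ on the diagonal and $\frac12$ elsewhere. Listing the tail types first, we have
\begin{equation}\label{eq:matrices}
 M=\frac12\begin{pmatrix}I&J\\J&J\end{pmatrix},\qquad
 B=\frac12\begin{pmatrix}J&I\\J&J\end{pmatrix}.
\end{equation}
The matrices $J$, $M$ and $B$ are doubly stochastic and primitive. The eigenvalues of $J$ are $1,-\frac12,-\frac12$. Hence those of $M$ are $1$, $0$, and $(1\pm\sqrt{13})/8$ twice each, and those of $B$ are $1$, $0$, and $(-1\pm\sqrt{-2})/4$ twice each. Write $\zeta_1,\dots,\zeta_5$ for the eigenvalues of $B$ other than $1$, and note that $|\zeta_j|^2\le\frac3{16}$. For $i\ge1$ define
\begin{equation}\label{eq:delta}
 \alpha_i=\tr B^i-1=\sum_j\zeta_j^i,\qquad \beta_i=2^{1-i}\tr J^i,\qquad \delta_i=\alpha_i-\beta_i .
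\end{equation}

To treat both moments together, we consider $k$-tuples of labellings for $k\in\{1,2\}$. Such a tuple gives each point a type in $\cT^k$, and reversal acts on every coordinate. It gives each non-root vertex a pattern in $\cV^k$, which we regard as a triple of elements of $\cT^k$. Put
\[
 q=6^k,\qquad m=\frac{3n}{q},\qquad \nu_k=\nu^{\otimes k},\qquad M_k=M^{\otimes k},\qquad B_k=B^{\otimes k}.
\]

\subsection{Heuristic analysis and outline}

This subsection is only motivation. A connected cubic graph has at most $2^{n/2+1}$ orientations with prescribed in-degree parities, and about $2^{n/2}$ in which almost all in-degrees are $0$ or $2$. For each of these there are about $3^{n/4}$ ways to colour the clues, and each of the roughly $3n/4$ relays should receive two different colours with probability $\frac23$. This suggests that $Z$ is about $2^{n/2}3^{n/4}(2/3)^{3n/4}=(32/9)^{n/4}$. Each relay has a single outgoing edge, so, as for a random mapping, excluding directed cycles should cost a factor of order $1/n$.

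There are two obstacles to a proof. The first is to show that $\E Z^2$ is dominated by uncorrelated pairs of labellings. Section~\ref{sec:overlap} reduces this to an inequality on an ellipse, and Section~\ref{sec:moments} then evaluates $\E Z$ and $\E Z^2$. The second is that we need the probability that two labellings are both acyclic, with the correct leading constant. This is the subject of Section~\ref{sec:cycles}.

\section{The overlap of two labellings}\label{sec:overlap}

\subsection{A norm on types}

For $f,g,h\in\R^{\cT}$ define the symmetric trilinear form
\[
 T(f,g,h)=\sum_{\omega\in\cV}\nu(\omega)f(\omega_1)g(\omega_2)h(\omega_3).
\]
Every $f\in\R^{\cT}$ can be written as $f(a^+)=x+\phi(a)$ and $f(a^-)=y+\psi(a)$, where $\phi$ and $\psi$ sum to zero. Let $A$ be the symmetric positive definite operator that fixes $x$ and $y$, multiplies $\phi$ by $\frac32$, and multiplies $\psi$ by $\frac23$. Define
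\[
 \norm f^2=\tfrac16f^{\top}Af .
\]
Then $A\one=\one$, $\norm\one=1$ and $RAR=A^{-1}$. We will show that $T$ has norm $1$ with respect to $\norm\cdot$. The whole computation is in the next lemma.

\begin{lemma}\label{lem:ellipse}
Suppose that $x^2+3u^2=1$, $u\ge0$ and $x<1$. There is $L>\max\{x,0\}$ such that
\begin{align}
 (L-x)(4L+3x-6u)&\ge1-x^2,\label{eq:ell1}\\
 x^3+6xu^2+2u^3&<3L-2L^3.\label{eq:ell2}
\end{align}
\end{lemma}

\begin{proof}
The left side of~\eqref{eq:ell2} equals $\Phi:=2x-x^3+2u^3$. We use the bounds $3u\le2-|x|$, from Cauchy--Schwarz, and $2u^3\le2/(3\sqrt3)<99/256$. In each case below it is clear that $L>\max\{x,0\}$.

\emph{Case 1: $\frac14\le x<1$.} Write $x=1-\tau$ with $0<\tau\le\frac34$. Take $L=1-\eta$, where $\eta=\tau(3-4\tau)/6\ge0$. Since $3u\le1+\tau$, the left side of~\eqref{eq:ell1} minus the right side is at least
\[
 (\tau-\eta)(5-5\tau-4\eta)-\tau(2-\tau)=\frac{\tau}{18}(3-4\tau)(3+9\tau-8\tau^2)\ge0.
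\]
Next, $2u^3=\frac23u(1-x^2)\le\frac29(1+\tau)\tau(2-\tau)$, so $\Phi\le1+\frac\tau9(13-25\tau+7\tau^2)$. Also $3L-2L^3\ge1+3\eta-6\eta^2$. Subtracting,
\[
 3L-2L^3-\Phi\ge\frac{\tau}{18}(1-13\tau+58\tau^2-48\tau^3)
 =\frac{\tau}{18}\Big((1-\tau)(1-6\tau)^2+2\tau^2(5-6\tau)\Big)>0.
\]

\emph{Case 2: $-\frac13\le x\le\frac14$.} Take $L=\frac38(3-x)$. Since $6u=2\sqrt3\sqrt{1-x^2}\le\frac74(2-x^2)$, the left side of~\eqref{eq:ell1} minus the right side is at least
\[
 \frac{(9-11x)(4+6x+7x^2)}{32}-(1-x^2)=\frac{(4+10x)+x^2(29-77x)}{32}>0.
\]
Further,
\[
 256\,(3L-2L^3-\Phi)>36-71x-243x^2+283x^3 .
\]
This cubic is concave on $[-\frac13,\frac14]$ and exceeds $7$ at both endpoints.

\emph{Case 3: $-1\le x\le-\frac13$.} Take $L=\frac54$. Then $L-x>1-x$ and $4L+3x-6u\ge1+x\ge0$, which gives~\eqref{eq:ell1}. The function $2x-x^3$ is convex on this interval, so checking the endpoints shows that it is at most $-\frac{17}{27}$. Thus $\Phi<-\frac{17}{27}+\frac{99}{256}<-\frac5{32}=3L-2L^3$.
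\end{proof}

\begin{lemma}\label{lem:norm}
If $\norm f=\norm g=\norm h=1$, then $T(f,g,h)\le1$. If moreover $f\ge0$, then $T(f,f,f)\le1-\vep\norm{f-\one}^2$.
\end{lemma}

\begin{proof}
Let $\norm f=1$, and decompose $f$ as above. We may write $\phi(a)=2u\cos(\theta+2\pi a/3)$ and $\psi(a)=2v\cos(\theta'+2\pi a/3)$ with $u,v\ge0$. Then
\[
 x^2+3u^2+y^2+\tfrac43v^2=2 .
\]
For $\{a,b,c\}=\{1,2,3\}$ we have $f(b^-)f(c^-)=y^2-y\psi(a)+\psi(a)^2-3v^2$. Therefore
\begin{align}
 4T(f,f,f)&=\frac13\sum_af(a^+)^3+\sum_af(a^+)f(b^-)f(c^-)\nonumber\\
 &=x^3+6xu^2+2u^3\cos3\theta\nonumber\\
 &\qquad+3\big(xy^2-xv^2-2yuv\cos(\theta-\theta')+2uv^2\cos(\theta+2\theta')\big)\nonumber\\
 &\le x^3+6xu^2+2u^3+3\big(xy^2+2u|y|v+(2u-x)v^2\big).\label{eq:cubic}
\end{align}
Put $p=\sqrt{x^2+3u^2}$. If $p=0$, then~\eqref{eq:cubic} is $0$. Suppose that $p>0$ and $x<p$, and take $L$ from Lemma~\ref{lem:ellipse} applied to $(x/p,u/p)$. Inequality~\eqref{eq:ell1} is the discriminant condition for
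\[
 xy^2+2u|y|v+(2u-x)v^2\le Lp\,\big(y^2+\tfrac43v^2\big)=Lp(2-p^2).
\]
Together with~\eqref{eq:ell2}, this gives
\[
 4T(f,f,f)<(3L-2L^3)p^3+3Lp(2-p^2)=4-2(Lp-1)^2(Lp+2)\le4 .
\]
In the remaining case $x=p>0$ and $u=0$, and~\eqref{eq:cubic} equals $4-2(x-1)^2(x+2)-7xv^2$. We conclude that $T(f,f,f)\le1$, with equality only if $x=|y|=1$ and $u=v=0$. Applying this to $f$ and $-f$ and using Proposition~\ref{prop:banach} proves the first assertion.

Among non-negative unit vectors, equality holds only at $f=\one$. By compactness it suffices to prove the second assertion near $\one$. Write $f=\sqrt{1-\norm h^2}\,\one+h$ with $\sum_th(t)=0$. Since $T(h,\one,\one)=0$ and $T(h,h,\one)=\frac16h^\top Mh$, we have
\[
 1-T(f,f,f)=\tfrac14h^\top(A-2M)h+O(|h|^3).
\]
The operator $A-2M$ fixes the vector that is $1$ on tails and $-1$ on heads. It acts on $(\phi,\psi)$ by the positive definite matrix $\left(\begin{smallmatrix}1/2&1/2\\1/2&7/6\end{smallmatrix}\right)$. So it is positive definite on $\one^\perp$, which finishes the proof.
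\end{proof}

\subsection{Splitting a density between the ends of an edge}

A \emph{density} on $\cT^k$ is a non-negative function with average $1$. It is \emph{symmetric} if it is invariant under reversal. The next lemma is an instance of the diagonal scaling of positive definite matrices, due to Marshall and Olkin~\cite{mo}.

\begin{lemma}\label{lem:scaling}
To each positive density $\rho$ on $\cT$ one can assign a positive $f_\rho\in\R^\cT$ with $\norm{f_\rho}=1$, in such a way that
\[
 f_\rho(t)f_{R\rho}(\bar t)=\rho(t)\quad\text{for all }t,\qquad\text{and}\qquad\norm{f_{R\rho}-\one}=\norm{f_\rho-\one}.
\]
\end{lemma}

\begin{proof}
The function $\frac12f^\top Af-\sum_t\rho(t)\log f(t)$ is strictly convex on the open positive orthant, and it tends to infinity at the boundary and as $|f|\to\infty$. Its minimizer $f_\rho$ is the unique positive solution of the equations $f(t)(Af)(t)=\rho(t)$, $t\in\cT$. Summing them gives $\norm{f_\rho}=1$, and they also show that $Af_\rho$ is positive.

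Put $g=RAf_\rho$. Since $RAR=A^{-1}$, we have $Ag=Rf_\rho$, and so $g(t)(Ag)(t)=\rho(\bar t)$. By uniqueness $g=f_{R\rho}$, and the first identity follows. The second holds because $RA$ fixes $\one$ and preserves $\norm\cdot$.
\end{proof}

For $F\colon\cT^k\to\R$ write $T_k(F)=\sum_{\omega\in\cV^k}\nu_k(\omega)F(\omega_1)F(\omega_2)F(\omega_3)$.

\begin{proposition}\label{prop:split}
Let $k\in\{1,2\}$ and let $\rho$ be a symmetric density on $\cT^k$. There is $F\colon\cT^k\to[0,C]$ such that $F(t)F(\bar t)=\rho(t)$ for all $t$, and
\[
 T_k(F)\le1-\vep|\rho-\one|^2 .
\]
\end{proposition}

\begin{proof}
By approximation and compactness we may assume that $\rho$ is positive. Any $F$ with values in $[0,C]$ and $F(t)F(\bar t)=\rho(t)$ satisfies $|\rho-\one|=O(|F-\one|)$. So for $k=1$ we may take $F=f_\rho$, by Lemmas~\ref{lem:norm} and~\ref{lem:scaling}.

For $k=2$, write $\rho(t,t')=\rho_0(t)\rho_t(t')$, where $\rho_0$ and the $\rho_t$ are densities on $\cT$. Then $\rho_0$ is symmetric and $\rho_{\bar t}=R\rho_t$. Put $f=f_{\rho_0}$, $g_t=f_{\rho_t}$ and $F(t,t')=f(t)g_t(t')$. Then $F$ is bounded, and $F(t,t')F(\bar t,\bar t')=\rho(t,t')$ by Lemma~\ref{lem:scaling}. We have
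\[
 T_2(F)=\sum_{\omega\in\cV}\nu(\omega)f(\omega_1)f(\omega_2)f(\omega_3)\,T(g_{\omega_1},g_{\omega_2},g_{\omega_3}).
\]
Apply the first assertion of Lemma~\ref{lem:norm} to the relay terms and the second to the clue terms, and then apply the second to $f$. This gives
\[
 T_2(F)\le1-\vep\norm{f-\one}^2-\frac{\vep}{12}\sum_af(a^+)^3\norm{g_{a^+}-\one}^2 .
\]
If $\min f<\frac12$, then $\norm{f-\one}$ is bounded away from $0$, and we are done because $\rho$ is bounded. Otherwise, as $\norm{g_{a^-}-\one}=\norm{g_{a^+}-\one}$, the quantity $1-T_2(F)$ is at least a constant times $\norm{f-\one}^2+\sum_t\norm{g_t-\one}^2$. This is at least a constant times $|F-\one|^2$, and hence a constant times $|\rho-\one|^2$.
\end{proof}

\section{The moments of $Z$}\label{sec:moments}

\subsection{Reduction to independent patterns}

Give the non-root vertices independent patterns with law $\nu_k$. Let $N=(N_t)_{t\in\cT^k}$ count the points of each type, including those at the roots. Call a vector $z$ with sum $3n$ \emph{balanced} if $z_t=z_{\bar t}$ for all $t$. For such a vector put
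\[
 \rho=z/m,\qquad \xi=\sqrt m\,(\rho-\one),\qquad \Psi(z)=\prod_{t\in\cT^k}\rho(t)^{z_t/2}.
\]
Let $\cT_+^k$ be the set of types whose first sign is $+$. A tuple of labellings whose count vector $z$ is balanced fits exactly $\prod_{t\in\cT^k_+}z_t!$ pairings, and other tuples fit none. By~\eqref{eq:signs}, each tuple with a balanced count vector has probability $w^k$, where $w=12^{-s_0}24^{-(n-r-s_0)}$. Hence
\[
 \E Z^k=\frac{w^{-k}}{(3n-1)!!}\sum_{z\text{ balanced}}\prob(N=z)\prod_{t\in\cT_+^k}z_t!\,.
\]
Put $\Upsilon=6^{-3n/2}/w$, which is $\Theta((32/9)^{n/4})$. Stirling's formula, with $(3n-1)!!\sim\sqrt2(3n/e)^{3n/2}$, gives
\begin{equation}\label{eq:moment}
 \E Z^k=\frac{\Upsilon^k}{\sqrt2}\,(2\pi m)^{q/4}\sum_{z\text{ balanced}}\vartheta(z)\Psi(z)\,\prob(N=z),
\end{equation}
where $\vartheta(z)\le C$ always, and $\vartheta(z)=1+o(1)$ when $|\rho-\one|=o(1)$.

On $\one^\perp$, the covariance of $N$ is $(1+o(1))m\Sigma$, where $\Sigma=I+2M_k$. All eigenvalues of $M_k$ exceed $-\frac12$, so $\Sigma$ is nonsingular. Thus the differences between the count vectors of the patterns in $\cV^k$ generate a lattice $\cL$ of full rank in $\one^\perp$, and Proposition~\ref{prop:llt} applies in dimension $q-1$.

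\begin{lemma}\label{lem:dominate}
For every balanced $z$, we have $\Psi(z)\,\prob(N=z)\le Cn^{-(q-1)/2}e^{-\vep|\xi|^2}$.
\end{lemma}

\begin{proof}
Take $F$ from Proposition~\ref{prop:split}. Since $z$ is balanced, $\Psi(z)=\prod_tF(t)^{z_t}$. On the event $N=z$, this is the product over all points of the value of $F$ at the type of the point. The roots contribute a bounded factor, so
\[
 \Psi(z)\,\prob(N=z)\le C\,T_k(F)^{n-r}\,\prob_F(N=z)\le Ce^{-\vep|\xi|^2}\,\prob_F(N=z).
\]
Here $\prob_F$ draws the patterns independently from the law $\nu_F(\omega)\propto\nu_k(\omega)F(\omega_1)F(\omega_2)F(\omega_3)$. (If $T_k(F)=0$, the left side is $0$.) If $\min\rho<\frac12$, then $|\xi|^2\ge m/4$, and the lemma follows on decreasing $\vep$.

Otherwise $F$ is bounded away from $0$, so $\nu_F$ is a mixture in which $\nu_k$ has weight bounded away from $0$. Except with exponentially small probability, linearly many vertices draw from this part of the mixture. Condition on which vertices these are and on all other patterns. Proposition~\ref{prop:llt} then gives $\prob_F(N=z)=O(n^{-(q-1)/2})$.
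\end{proof}

\subsection{The lattice of imbalances}

Define $\partial z=(z_t-z_{\bar t})_{t\in\cT_+^k}$.

\begin{lemma}\label{lem:lattice}
The group $\partial\cL$ has index $2^{k+1}$ in $\Z^{\cT_+^k}$, and it contains every possible value of $\partial N$.
\end{lemma}

\begin{proof}
The characters of $\Z^{\cT_+^k}$ that vanish on $\partial\cL$ correspond to the maps $\gamma\colon\cT^k\to\R/\Z$ such that $\gamma(\bar t)=-\gamma(t)$ and $\gamma(\omega_1)+\gamma(\omega_2)+\gamma(\omega_3)$ is constant on $\cV^k$. We first show that such a map depends only on signs.

Let $k=2$; for $k=1$, omit the first coordinate. Let $\{a,b,c\}=\{1,2,3\}$ and put $\eta(t,\pm)=\gamma(t,a^\pm)-\gamma(t,b^\pm)$. Fix any $(t_1,t_2,t_3)\in\cV$ in the first coordinate. Comparing $(a^\pm,b^-,c^\mp)$ with $(b^\pm,a^-,c^\mp)$ in the second coordinate gives $\eta(t_1,\pm)=\eta(t_2,-)$. Since $M$ is irreducible, $\eta$ is constant. Comparing the clues of colours $a$ and $b$ gives $3\eta=0$, and reversal gives $2\eta=0$. So $\eta=0$, and the same argument applies to the other coordinate.

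For $k=1$ the remaining condition is $4\gamma(+)=0$, which has four solutions. For $k=2$, put $x=\gamma(+,+)$ and $y=\gamma(+,-)$. The sums over patterns are $3x$, $x\pm2y$ and $-x$. So the conditions are $4x=0$ and $2y=2x$, which have eight solutions. Each has the form $\gamma_1(t)+\gamma_2(t')$, where $\gamma_1,\gamma_2$ are solutions for $k=1$. By~\eqref{eq:signs}, all these characters vanish on $\partial N$.
\end{proof}

\subsection{Asymptotics of the moments}

Call a $k$-tuple of labellings \emph{typical} if its count vector is balanced and each $\omega\in\cV^k$ occurs at $\nu_k(\omega)n$ vertices, up to an error of at most $n^{3/4}$. The next proof is Laplace's method on a lattice, as used in~\cite{gjr}.

\begin{proposition}\label{prop:Z}
We have $\E Z=\Theta((32/9)^{n/4})$ and
\[
 \frac{\E Z^2}{(\E Z)^2}\to\exp\Big(\sum_{i\ge1}\lambda_i\alpha_i^2\Big).
\]
For $k\in\{1,2\}$, the tuples that are not typical contribute at most $e^{-\vep n^{1/3}}\E Z^k$ to $\E Z^k$ when $n$ is large.
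\end{proposition}

\begin{proof}
Split $\one^\perp=V_+\oplus V_-$ into the $\pm1$ eigenspaces of reversal, with orthogonal projections $P_\pm$. Their dimensions are $q/2-1$ and $q/2$. By Lemma~\ref{lem:lattice}, the balanced vectors in the coset of $\cL$ containing $N$ form a translate of $\cL\cap V_+$, and
\[
 \frac{\covol(\cL)}{\covol(\cL\cap V_+)}=\covol(P_-\cL)=2^{k+1}\,2^{-q/4}.
\]
For bounded $\xi$ we have $\Psi(z)=e^{|\xi|^2/4+o(1)}$, and Proposition~\ref{prop:llt} gives
\[
 \prob(N=z)=(1+o(1))\covol(\cL)\,m^{-(q-1)/2}\varphi_\Sigma(\xi),
\]
where $\varphi_\Sigma$ is the centred Gaussian density on $\one^\perp$ with covariance $\Sigma$. So the sum in~\eqref{eq:moment} is a Riemann sum, which is dominated by Lemma~\ref{lem:dominate}. It is asymptotic to
\[
 2^{k+1-q/4}\,m^{-q/4}\int_{V_+}\varphi_\Sigma(\xi)e^{|\xi|^2/4}\,d\xi,
\]
and the integral is finite. The integral equals $(2\pi)^{-q/4}(\det\Sigma\cdot\det\Sigma')^{-1/2}$, where $\Sigma'$ is the compression of $\Sigma^{-1}-\frac12I$ to $V_+$. Now $\det\Sigma'$ is the determinant of the block triangular operator $(\Sigma^{-1}-\frac12I)P_++P_-$, and
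\[
 \Sigma\big((\Sigma^{-1}-\tfrac12I)P_++P_-\big)=\tfrac12(I-2M_k)P_++(I+2M_k)P_-=(I-2B_k)\big(\tfrac12P_++P_-\big).
\]
Thus $\det\Sigma\cdot\det\Sigma'=2^{1-q/2}\Delta_k$, where $\Delta_k$ is the determinant of $I-2B_k$ on $\one^\perp$. Substituting into~\eqref{eq:moment},
\[
 \E Z^k\sim(2\Upsilon)^k\Delta_k^{-1/2}.
\]
The first two assertions follow, because
\[
 \frac{\Delta_2}{\Delta_1^2}=\prod_{j,j'}(1-2\zeta_j\zeta_{j'})=\exp\Big(-\sum_{i\ge1}\frac{2^i}{i}\alpha_i^2\Big).
\]

For the last assertion, Lemma~\ref{lem:dominate} disposes of the terms of~\eqref{eq:moment} with $|\rho-\one|>n^{-1/3}$. In the other terms $\Psi(z)\le\exp(\frac m2|\rho-\one|^2)=e^{O(n^{1/3})}$. By Hoeffding's inequality, the probability that some pattern count deviates by more than $n^{3/4}$ is $e^{-\Omega(\sqrt n)}$.
\end{proof}

\section{Excluding directed cycles}\label{sec:cycles}

\subsection{A determinant formula}

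The following is a version of the multitype cycle lemma; compare Chaumont and Liu~\cite{cl}.

\begin{lemma}\label{lem:det}
Consider finite sets of tails and heads, divided into classes, where class $a$ has $n_a\ge1$ tails and $n_a$ heads. Each head either is \emph{terminal} or \emph{leads} to a specified tail. Match tails to heads within each class, uniformly and independently, and map each tail to the tail to which its partner leads, if there is one. Let $n_aK(a,b)$ be the number of heads of class $a$ that lead to tails of class $b$. Then the probability that this partial map has no cycle is $\det(I-K)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the tail-by-head matrix of the matching, and let $\Gamma$ be the head-by-tail matrix of the relation ``leads to''. If there is no cycle, then $\Pi\Gamma$ is nilpotent. Otherwise it has eigenvalue $1$. So $\det(I-\Pi\Gamma)$ is the indicator that there is no cycle. By the Cauchy--Binet formula, it is a fixed linear combination of the minors of $\Pi$.

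If a minor uses two rows of the same class, then its expectation is $0$ by symmetry, and the same minor of $\E\Pi$ is $0$ too. Otherwise its rows are independent, and again its expectation is the same minor of $\E\Pi$. The required probability is therefore $\det(I-(\E\Pi)\Gamma)$. Finally $\E\Pi=UV$, where $U$ is the tail-by-class incidence matrix and $V$ is the class-by-head incidence matrix with row $a$ divided by $n_a$. Since $V\Gamma U=K$, we get $\det(I-UV\Gamma)=\det(I-K)$.
\end{proof}

If $Q$ is a primitive doubly stochastic $p\times p$ matrix, then
\begin{equation}\label{eq:adj}
 \adj(I-Q)=\frac{\kappa(Q)}{p}\one\one^\top,
\end{equation}
where $\kappa(Q)>0$ is the product of $1-\zeta$ over the eigenvalues $\zeta\ne1$ of $Q$. Indeed, the rows and columns of the adjugate lie in the left and right kernels of $I-Q$, and its trace is $\kappa(Q)$. Put $\kappa_1=\kappa(J)$ and $\kappa_2=\kappa(B\otimes J)$. Since $\lambda_i\beta_i=\tr J^i/i$, we have
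\begin{equation}\label{eq:kappa}
 \frac{\kappa_2}{\kappa_1}=\prod_j\det(I-\zeta_jJ)=\exp\Big(-\sum_{i\ge1}\lambda_i\alpha_i\beta_i\Big).
\end{equation}

\subsection{One acyclic labelling}

Fix a typical tuple $\sigma=(\sigma_1,\dots,\sigma_k)$, and let $\prob_\sigma$ and $\E_\sigma$ refer to $\cP$ conditioned on $\sigma$ fitting it. Under $\prob_\sigma$, the points of types $t$ and $\bar t$ are matched uniformly, independently for different $t\in\cT_+^k$. All estimates below are uniform in $\sigma$. Let $D_j$ be the digraph defined by $\sigma_j$, and let $\cA_j$ be the event that it is acyclic.

A \emph{partial pairing} is a set $H$ of disjoint pairs of points, each with types $t,\bar t$ for some $t$. We consider only those with $|H|\le2\log^2n$. Each type has $(1+O(n^{-1/4}))m$ points, so
\begin{equation}\label{eq:partial}
 \prob_\sigma(H\subseteq\cP)=(1+o(1))m^{-|H|}.
\end{equation}
Let $\ell(H)$ count the $\sigma_1$-heads that are not covered by $H$ and whose vertex is a root, or is joined to a root by a directed path of $D_1$ consisting of pairs of $H$. Note that $\ell(\varnothing)=3r$.

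\begin{lemma}\label{lem:one}
Uniformly over partial pairings $H$ that contain no directed cycle of $D_1$,
\[
 \prob_\sigma(\cA_1\mid H\subseteq\cP)=(1+o(1))\frac{2\kappa_k\,\ell(H)}{3n}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:det} to the $\sigma_1$-tails and $\sigma_1$-heads not covered by $H$. The class of a head is its type, and the class of a tail is the reverse of its type. There are $q/2$ classes, each with $n_a\sim m$. From the vertex of an uncovered head, follow arcs of $H$ until reaching a root or a relay with an uncovered tail. The head is terminal in the first case and leads to that tail in the second. Cycles of the resulting map correspond to directed cycles of $D_1$.

All but $O(|H|+1)$ uncovered heads lead to the tail at their own vertex. As $\sigma$ is typical, $K$ converges to $J$ if $k=1$, and to $J\otimes B$ if $k=2$. The latter has the same eigenvalues as $B\otimes J$. Also $(I-K)\one$ has entries $\ell_a/n_a$, where $\ell_a$ is the number of terminal heads of class $a$, and $\sum_a\ell_a=\ell(H)$. Now use the identity $\det(I-K)\one=\adj(I-K)(I-K)\one$. By~\eqref{eq:adj}, every entry of $\adj(I-K)$ tends to $2\kappa_k/q$. Hence $\det(I-K)=(1+o(1))2\kappa_k\ell(H)/(qm)$.
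\end{proof}

To count short cycles we use the following consequence of typicality. For $t,t'\in\cT^k$, the number of ordered pairs of distinct points at a common non-root vertex, with types $t$ and $\bar t'$, is
\begin{equation}\label{eq:transit}
 (2B_k(t,t')+o(1))\,m.
\end{equation}
A potential cycle of length $i$ avoiding the roots, with a chosen start and direction, is a sequence of such ordered pairs at distinct vertices, with types $(t_1,\bar t_2),(t_2,\bar t_3),\dots,(t_i,\bar t_1)$. It is a directed cycle of $D_j$, in one direction or the other, exactly when the $j$th coordinates of $t_1,\dots,t_i$ all have the same sign.

\begin{proposition}\label{prop:first}
We have $\E Y\sim\frac{2r\kappa_1}{n}\E Z$, and $Y$ satisfies condition \textup{(i)} of Proposition~\ref{prop:ssc} with $\delta_i$ as in~\eqref{eq:delta}.
\end{proposition}

\begin{proof}
Take $k=1$. Since $X_i=O(n)$ for fixed $i$, Proposition~\ref{prop:Z} lets us ignore labellings that are not typical. For typical $\sigma$, Lemma~\ref{lem:one} gives $\prob_\sigma(\cA_1)\sim2r\kappa_1/n$, which proves the first assertion.

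Expand $\E_\sigma[\unit_{\cA_1}\prod_i(X_i)_{j_i}]$ as a sum over ordered tuples of distinct potential cycles, and let $H$ be the union of such a tuple. Suppose that two of the cycles share a vertex, or that one contains a root. Then $H$ has more pairs than non-root vertices. By~\eqref{eq:partial} the expected number of such tuples in $\cP$ is $O(1/n)$, and by Lemma~\ref{lem:one} their total contribution is $O(1/n^2)$.

For every other tuple $\ell(H)=3r$. So $\prob_\sigma(\cA_1\mid H\subseteq\cP)$ is $0$ if one of the cycles is directed, and is asymptotic to $\prob_\sigma(\cA_1)$ otherwise. Both diagonal blocks of $B$ equal $J/2$. By~\eqref{eq:transit}, the number of potential cycles of length $i$ that avoid the roots and are not directed is therefore
\[
 \frac{(2m)^i}{2i}\Big(\tr B^i-2\tr(J/2)^i+o(1)\Big)=\big(\lambda_i(1+\delta_i)+o(1)\big)m^i .
\]
Requiring the cycles to be disjoint changes the count of tuples only in lower order, so~\eqref{eq:partial} completes the proof.
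\end{proof}

\subsection{Two acyclic labellings}

Edges that leave a clue of $\sigma_1$ cannot lie on a directed cycle of $D_1$. The idea is to leave some of these edges unexposed, and to apply Lemma~\ref{lem:det} to them with respect to $D_2$.

\begin{proposition}\label{prop:two}
Uniformly over typical pairs $\sigma=(\sigma_1,\sigma_2)$,
\[
 \prob_\sigma(\cA_1\cap\cA_2)\le(1+o(1))\Big(\frac{2r\kappa_2}{n}\Big)^2\exp\Big(\sum_{i\ge1}\lambda_i\beta_i^2\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Marked vertices.}
\emph{Mark} each vertex that is a clue of colour $1$ in $\sigma_1$ and a relay of colour $1$ in $\sigma_2$. There are $n_*\sim\frac1{12}\cdot\frac14\,n=\frac n{48}$ marked vertices. Each has exactly one $\sigma_2$-tail, of type $(1^+,1^+)$, which we also call marked. A \emph{stem} is a directed path of $D_2$ from a marked vertex to a root, with no other marked vertex. Let $X_*$ be the number of stems, and let $\cU$ be the event that every directed cycle of $D_2$ contains a marked vertex.

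Expose all pairs that contain no marked tail. This determines $\cU$. It also determines $\cA_1$, since the unexposed pairs leave clues of $\sigma_1$. The marked tails are now matched uniformly to the $n_*$ remaining points, which have type $(1^-,1^-)$. On $\cU$, following $D_2$ from any remaining head brings us to a marked vertex or a root, and exactly $X_*$ of these heads reach a root first. Lemma~\ref{lem:det} with a single class shows that, on $\cU$, the conditional probability of $\cA_2$ is $X_*/n_*$. Since $\cA_2\subseteq\cU$,
\begin{equation}\label{eq:stemsum}
 \prob_\sigma(\cA_1\cap\cA_2)=\frac1{n_*}\sum_{H}\prob_\sigma(H\subseteq\cP)\,\prob_\sigma(\cA_1\cap\cU\mid H\subseteq\cP),
\end{equation}
where $H$ runs over the sets of pairs that can form a stem.

\smallskip
\emph{Step 2: The sum over stems.}
Read a stem backwards as $v_0,v_1,\dots,v_h$, where $v_0$ is a root. The vertices $v_1,\dots,v_h$ are relays of $\sigma_2$. Let $g$ be the largest index such that $v_1,\dots,v_g$ are all relays of $\sigma_1$, allowing $g=0$. Then $g<h$ and $v_{g+1}$ is a clue of $\sigma_1$. The first $g+1$ edges point towards the root in $D_1$ as well. The roots and $v_1,\dots,v_g$ have $3r+2g$ heads in $\sigma_1$, and $H$ covers $g+1$ of them. No other head is counted by $\ell(H)$, because no directed path enters a clue. Thus
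\begin{equation}\label{eq:ellH}
 \ell(H)=3r+g-1 .
\end{equation}

We compare stems with the following random walk. Start at a uniformly chosen one of the $3r$ root points. From a point of type $(t,a^-)$, draw a pattern from $\nu_2$, conditioned on its first point having type $(\bar t,a^+)$ and on its being a relay in the second coordinate. Stop if this is the pattern of a marked vertex. Otherwise move to one of its other two points, chosen uniformly. Let $\mathsf h$ be the number of patterns drawn, and let $\mathsf g$ be the number drawn before the first one that is a clue in the first coordinate.

If we ignore stopping, the type of the current point is a Markov chain with the primitive transition matrix $(B\otimes J)^\top$. The walk stops with positive probability from $(1^-,1^-)$, so $\mathsf h$ has an exponential tail. Until a clue appears in the first coordinate, each pattern is entered through a tail in that coordinate, and so is such a clue with probability $\frac12$. Hence $\prob(\mathsf g=j)=2^{-j-1}$ and $\E\mathsf g=1$.

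In $\sigma$, the number of points of type $(\bar t,a^+)$ at relays of $\sigma_2$ is $(1+O(n^{-1/4}))m/2$. Up to the order of the other two points, the patterns of these vertices have the conditional law above, with relative error $O(n^{-1/4})$. In building a stem of length $h$ there are $3r$ choices of root point, $h$ choices of a next vertex, and $h-1$ choices between two heads. By~\eqref{eq:partial}, uniformly for $h\le\log^2n$, the expected number of stems with parameters $h$ and $g$ is
\[
 (1+o(1))\,3r\cdot2^{-h}\cdot2^{h-1}\,\prob(\mathsf h=h,\ \mathsf g=g).
\]
In the same way, the expected number of directed paths of $D_2$ that enter a root through $\lfloor\log^2n\rfloor$ unmarked relays is $O(\prob(\mathsf h>\lfloor\log^2n\rfloor))=e^{-\Omega(\log^2n)}$. As $X_*\le n$, stems longer than $\log^2n$ contribute $e^{-\Omega(\log^2n)}$ to~\eqref{eq:stemsum}. For the others, Lemma~\ref{lem:one} and~\eqref{eq:ellH} give
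\begin{equation}\label{eq:stems}
 \sum_{|H|\le\log^2n}\prob_\sigma(\{H\subseteq\cP\}\cap\cA_1)\sim\frac{3r}{2}\cdot\frac{2\kappa_2}{3n}\,\E[3r+\mathsf g-1]=\frac{3r^2\kappa_2}{n}.
\end{equation}

\smallskip
\emph{Step 3: Unmarked cycles.}
Traverse a directed cycle of $D_2$ forwards. It enters each vertex at a point of some type $(t,a^-)$ and leaves at a point of some type $(\bar t',b^+)$. By~\eqref{eq:transit}, there are $(B(t,t')J(a,b)+o(1))m$ such ordered pairs of points. The vertex is marked exactly when $t=1^+$, $t'=1^-$ and $b=1$. Accordingly, let $\widetilde Q$ be obtained from $Q=B\otimes J$ by replacing with $0$ the entries in column $(1^-,1)$ and rows $(1^+,2)$ and $(1^+,3)$. Both entries equal $\frac14$.

There are $(\tr\widetilde Q^i+o(1))m^i/i$ potential directed cycles of $D_2$ of length $i$ with no marked vertex. Those that are also directed in $D_1$ use only the diagonal blocks of $B$, which contain no deleted entry. Their number is $(\beta_i\tr J^i+o(1))m^i/i$. So the number of the others is $(\mu_i+o(1))m^i$, where
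\[
 \mu_i=\frac1i\tr\widetilde Q^i-\lambda_i\beta_i^2 .
\]

Fix $i_0$ and a potential stem $H$ with $|H|\le\log^2n$. Let $X'$ count the directed cycles of $D_2$ of length at most $i_0$ with no marked vertex. Every vertex on a directed cycle has out-degree $1$. So these cycles are vertex-disjoint from each other, from the roots, and from any stem. Adding boundedly many of them to $H$ therefore leaves $\ell(H)$ unchanged. By Lemma~\ref{lem:one}, it multiplies the conditional probability of $\cA_1$ by $0$ if one of them is directed in $D_1$, and by $1+o(1)$ otherwise. With~\eqref{eq:partial} we obtain, for each fixed $j$ and uniformly in $H$,
\[
 \E_\sigma\big[(X')_j\mid H\subseteq\cP,\ \cA_1\big]\to\Big(\sum_{i\le i_0}\mu_i\Big)^j .
\]
Thus $X'$ is asymptotically Poisson under this conditioning. Since $\cU$ implies $X'=0$ and $i_0$ is arbitrary,
\[
 \prob_\sigma(\cU\mid H\subseteq\cP,\ \cA_1)\le\exp\Big(-\sum_{i\ge1}\mu_i\Big)+o(1)=\det(I-\widetilde Q)\exp\Big(\sum_{i\ge1}\lambda_i\beta_i^2\Big)+o(1).
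\]
Here we used that $\widetilde Q$ has spectral radius less than $1$, by the Perron--Frobenius theorem. The matrix $I-\widetilde Q$ differs from the singular matrix $I-Q$ in one column. Expanding along that column and using~\eqref{eq:adj},
\[
 \det(I-\widetilde Q)=\frac{\kappa_2}{18}\Big(\frac14+\frac14\Big)=\frac{\kappa_2}{36}.
\]
Combining this with~\eqref{eq:stemsum} and~\eqref{eq:stems} gives
\[
 \prob_\sigma(\cA_1\cap\cA_2)\le(1+o(1))\frac{48}{n}\cdot\frac{3r^2\kappa_2}{n}\cdot\frac{\kappa_2}{36}\exp\Big(\sum_{i\ge1}\lambda_i\beta_i^2\Big),
\]
which is the claimed bound.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:count}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From~\eqref{eq:delta} we have $(\alpha_1,\beta_1)=(-1,0)$ and $(\alpha_2,\beta_2)=(-\frac14,\frac34)$, so $\delta_1=\delta_2=-1$. For $i\ge3$,
\[
 |\delta_i|\le4\Big(\frac{\sqrt3}{4}\Big)^i+2^{1-i}(1+2^{1-i})<1 .
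\]
This bound also shows that $\sum_i\lambda_i\delta_i^2$ converges. Condition (i) of Proposition~\ref{prop:ssc} holds by Proposition~\ref{prop:first}.

By Proposition~\ref{prop:Z}, the pairs of labellings that are not typical contribute $o((\E Y)^2)$ to $\E Y^2$. Hence Propositions~\ref{prop:Z}, \ref{prop:first} and~\ref{prop:two}, together with~\eqref{eq:kappa}, give
\begin{align*}
 \frac{\E Y^2}{(\E Y)^2}&\le\frac{\E Z^2}{(\E Z)^2}\Big(\frac{\kappa_2}{\kappa_1}\Big)^2\exp\Big(\sum_i\lambda_i\beta_i^2\Big)+o(1)\\
 &=\exp\Big(\sum_i\lambda_i(\alpha_i^2-2\alpha_i\beta_i+\beta_i^2)\Big)+o(1)
 =\exp\Big(\sum_i\lambda_i\delta_i^2\Big)+o(1).
\end{align*}
So Proposition~\ref{prop:ssc} applies. Conditioned on $X_1=X_2=0$, the ratio $Y/\E Y$ converges in distribution to an almost surely positive variable. Since $\E Y=\Theta(n^{-1}(32/9)^{n/4})$, under this conditioning we have a.a.s.
\begin{equation}\label{eq:Ylower}
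 Y\ge n^{-2}(32/9)^{n/4}>0 .
\end{equation}
As $\chi(\Gn)=3$ a.a.s., Lemma~\ref{lem:correct} gives $s(\Gn)\le s_0$ a.a.s. The reverse inequality is~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The lower bound follows from~\eqref{eq:Ylower} and Lemma~\ref{lem:correct}. For the upper bound, suppose that $\cP$ gives a simple graph with chromatic number $3$, and take a puzzle with Sudoku set $S$ of size $s_0$. List $S$ first, and then the other vertices as in Theorem~\ref{thm:strong}. Direct every edge forwards, and give its two points the types $a^+$ and $a^-$, where $a$ is the colour of its initial vertex. The in-degrees satisfy
\[
 \sum_{v\in S}d^-(v)+\sum_{v\notin S}(d^-(v)-2)=\frac{3n}2-2(n-s_0)=r,
\]
and every summand is non-negative. So, apart from at most two exceptional vertices, those in $S$ are clues and the others are relays. The puzzle is determined by the types of the points, the exceptional vertices, their colours, and which of them lie in $S$.

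There are $O(n^2)$ choices for the exceptional vertices and all their data, including their patterns. Fix one such choice. The derivations of~\eqref{eq:moment} and Lemma~\ref{lem:dominate} apply with these vertices in place of the roots. The only change is that the number of clues is $n/4+O(1)$, which alters $w$ by a bounded factor. So the expected number of ways to complete the choice to an assignment of types that fits $\cP$ is $O((32/9)^{n/4})$. The pairing is simple with probability bounded away from $0$, and Markov's inequality finishes the proof.
\end{proof}

\section{Conclusion}

We have shown that almost every cubic graph attains the lower bound of Mahmoodian and Mendelsohn, which settles the conjecture of Dippel, Eide, Pra\l{}at and Willhalm. The proof does not construct a puzzle. It would be interesting to know whether one with $(1+o(1))n/4$ clues can a.a.s.\ be found in polynomial time, and whether every sequence of $3$-chromatic cubic graphs with girth tending to infinity has Sudoku number $(1+o(1))n/4$.

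The problem of determining $s(\mathcal G_{n,d})$ for $d\ge4$, raised in~\cite{depw}, is not addressed here. In that range the chromatic number is smaller than the degree. There is then no guarantee that a puzzle can be solved one vertex at a time, so a sharp lower bound seems to need a different idea.

\begin{thebibliography}{99}

\bibitem{banach}
S.~Banach. \"Uber homogene Polynome in $(L^2)$. \emph{Studia Math.} 7 (1938), 36--44.

\bibitem{bwz}
S.~Bau, N.~C.~Wormald and S.~Zhou. Decycling numbers of random regular graphs. \emph{Random Structures Algorithms} 21 (2002), 397--413.

\bibitem{br}
R.~N.~Bhattacharya and R.~Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.

\bibitem{bollobas}
B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} 1 (1980), 311--316.

\bibitem{cambie}
S.~Cambie. Extremal and monotone behaviour of the Sudoku number and related critical set parameters. arXiv:2207.14275, 2022.

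\bibitem{cl}
L.~Chaumont and R.~Liu. Coding multitype forests: application to the law of the total population of branching forests. \emph{Trans. Amer. Math. Soc.} 368 (2016), 2723--2747.

\bibitem{cc}
M.~Chertkov and V.~Y.~Chernyak. Loop series for discrete statistical models on graphs. \emph{J. Stat. Mech.} (2006), P06009.

\bibitem{cooper}
J.~Cooper and A.~Kirkpatrick. Critical sets for Sudoku and general graph colorings. \emph{Discrete Math.} 315 (2014), 112--119.

\bibitem{depw}
J.~Dippel, A.~Eide, P.~Pra\l{}at and D.~Willhalm. Playing Sudoku on random 3-regular graphs. arXiv:2503.07335, 2025.

\bibitem{physics}
N.~Fajas Descamps, C.~Koller, D.~Sergo, O.~Duranthon and L.~Zdeborov\'a. Phase transitions in depth of deductive reasoning: The Sudoku problem on random graphs. arXiv:2612.12049, 2026.

\bibitem{gsv}
A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region. \emph{J. ACM} 62 (2015), Article 50.

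\bibitem{gjr}
C.~Greenhill, S.~Janson and A.~Ruci\'nski. On the number of perfect matchings in random lifts. \emph{Combin. Probab. Comput.} 19 (2010), 791--817.

\bibitem{gkw}
C.~Greenhill, M.~Kwan and D.~Wind. On the number of spanning trees in random regular graphs. \emph{Electron. J. Combin.} 21 (2014), P1.45.

\bibitem{janson}
S.~Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4 (1995), 369--405.

\bibitem{kpw}
G.~Kemkes, X.~P\'erez-Gim\'enez and N.~Wormald. On the chromatic number of random $d$-regular graphs. \emph{Adv. Math.} 223 (2010), 300--328.

\bibitem{mm}
E.~S.~Mahmoodian and E.~Mendelsohn. On defining numbers of vertex colouring of regular graphs. \emph{Discrete Math.} 197/198 (1999), 543--554.

\bibitem{mnz}
E.~S.~Mahmoodian, R.~Naserasr and M.~Zaker. Defining sets in vertex colorings of graphs and Latin rectangles. \emph{Discrete Math.} 167/168 (1997), 451--460.

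\bibitem{lau}
J.~Maria Jeyaseeli, G.~C.~Lau, W.~C.~Shiu and S.~Arumugam. Sudoku number of graphs. \emph{AKCE Int. J. Graphs Comb.} (2023).

\bibitem{mo}
A.~W.~Marshall and I.~Olkin. Scaling of matrices to achieve specified row and column sums. \emph{Numer. Math.} 12 (1968), 83--90.

\bibitem{pw}
P.~Pra\l{}at and N.~Wormald. Almost all 5-regular graphs have a 3-flow. \emph{J. Graph Theory} 93 (2020), 147--156.

\bibitem{rw}
R.~W.~Robinson and N.~C.~Wormald. Almost all cubic graphs are Hamiltonian. \emph{Random Structures Algorithms} 3 (1992), 117--125.

\bibitem{wormald}
N.~C.~Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics, 1999}, London Math. Soc. Lecture Note Ser. 267, Cambridge University Press, 1999, 239--298.

\end{thebibliography}

\end{document}
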